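\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mcB}{\mathcal B}
\newcommand{\mcC}{\mathcal C}
\newcommand{\mcO}{\mathcal O}
\newcommand{\mcT}{\mathcal T}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\HH}{H}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Continuous roots and connected numbers of plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The connected number of a plane curve counts the connected components of its preimage in a Galois cover, away from the branch locus.
Shirane expressed this number, for cyclic covers, in terms of roots of the equation of the branch divisor.
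We give a short proof of his theorem: the required root is a power of the fibre coordinate on one component of the preimage.
The proof needs no induction, no blowing-up and no prior treatment of irreducible curves.
It also yields his criterion for nodal curves, under weaker hypotheses, and his Zariski $k$-plets of Artal arrangements.
\end{abstract}

\section{Introduction}

This paper concerns an invariant of the embedded topology of plane curves introduced by Shirane in \cite{shirane-cn}.
By a \textit{plane curve} we mean a reduced, possibly reducible, curve $C$ in the complex projective plane $\PP^2$.
Two plane curves have the same \textit{embedded topology} if a homeomorphism of $\PP^2$ carries one to the other.
They then have the same \textit{combinatorics}, which is given by the degrees of the irreducible components, the topological types of the singular points, and the way their local branches lie on the components (see \cite{act}).
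The converse has been known to fail since Zariski \cite{zariski}.
A \textit{Zariski $k$-plet} consists of $k$ curves with the same combinatorics and pairwise different embedded topologies.

One way to detect Zariski $k$-plets is to take a cover branched along one part of a curve and to see how the other part decomposes in it.
This was done for double covers by Artal and Tokunaga \cite{artal-tokunaga} and by Bannai \cite{bannai}.
For Galois covers, Shirane counted the irreducible components of the preimage in \cite{shirane-sn} (the \textit{splitting number}) and its connected components in \cite{shirane-cn} (the \textit{connected number}).
The latter has since been applied to quartics with bitangents \cite{bty} and to conic-line arrangements \cite{bgs}.

The main theorem of \cite{shirane-cn} computes the connected number, for a cyclic cover $t^m=F$, of a curve with smooth components.
It is proved there by induction on the number of components.
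The initial case is a theorem of Guerville-Ball\'e and Shirane \cite[Theorem~2.1]{guerville-shirane}, which is reduced by blowing-ups to a result of \cite{shirane-sn} on torsion in the Picard group.
The inductive step describes by congruences which sheets meet over each intersection point, and then follows paths through these points.
We know of no other proof in the literature.

Our aim is to replace both the initial case and the induction by the following two observations.
\begin{enumerate}
\item If the preimage has $c$ connected components, then $t^{m/c}$, restricted to one of them, is constant on fibres. It therefore descends to a continuous $c$-th root of $F$ on the whole curve.
\item On a smooth or nodal curve, a continuous root of $F$ is automatically the restriction of a homogeneous polynomial.
\end{enumerate}
The saving comes from the order of these steps.
In \cite{shirane-cn}, algebraic roots are found on the components and then adjusted so that they agree at the intersection points.
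Here the root is continuous from the start, and there is nothing to adjust.

Both observations rest on classical ideas.
The first is the topological form of the basic argument of Kummer theory; for its algebraic form over a normal base, see \cite[\S2-C]{ambro}.
The number of components is expressed as the index of a stabilizer in \cite[\S2.2]{guerville-shirane} as well.
The second combines Riemann's removable singularity theorem with the usual lifting of sections from a plane curve to $\PP^2$, which is used for smooth curves in \cite{abst}.
What we add is that these ideas, applied to the reducible curve as a whole, prove the entire theorem.

We state the theorem and its corollary for nodal curves in Section~2 (Theorem~\ref{thm:cn} and Corollary~\ref{cor:cn}), and prove them in Section~3.
In Section~4, we recover the Zariski $k$-plets of \cite{shirane-cn} from observation (i) alone (Theorem~\ref{thm:artal}).

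\section{Connected numbers for cyclic covers}

In this section, we fix notation and state the results.
Let $p_d:\mcT_d\to\PP^2$ be the line bundle whose sheaf of sections is $\mcO(d)$.
Its algebraic sections are the homogeneous polynomials of degree $d$, which we call \textit{forms}.
The $k$-th power of a point $t\in\mcT_d$ is a point of $\mcT_{kd}$ lying over $p_d(t)$.

Let $B=\sum_{i=1}^{m-1}B_i$ be a plane curve such that the divisor $\mcB=\sum_{i=1}^{m-1}i\cdot B_i$ has degree $mn$ for an integer $n$, and let $F$ be a form defining $\mcB$.
The \textit{cyclic cover of degree $m$ branched at $\mcB$} is the map $\phi_\mcB:X_\mcB\to\PP^2$ induced by $p_n$ on the normalization $X_\mcB$ of
\[ X'_\mcB:=\{\,t\in\mcT_n\mid t^m=F(p_n(t))\,\}. \]
Over $\PP^2\setminus B$, the surface $X'_\mcB$ is an unramified $m$-sheeted covering, so it coincides there with $X_\mcB$.

\begin{defin}[\cite{shirane-cn}]\label{def:cn}
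Let $\mcC$ be a plane curve such that $\mcC\cap B$ is finite and $\mcC\setminus B$ is connected.
Its \textit{connected number} $c_\mcB(\mcC)$ is the number of connected components of $\phi_\mcB^{-1}(\mcC\setminus B)$.
\end{defin}

\begin{defin}
Let $m=\lambda\mu$ with $\lambda,\mu$ positive integers.
A \textit{continuous $\lambda$-th root} of $F$ on a plane curve $\mcC$ is a continuous map $h:\mcC\to\mcT_{\mu n}$ such that $p_{\mu n}\circ h=\id_\mcC$ and $h^\lambda=F|_\mcC$.
\end{defin}

\begin{thm}[{cf.\ \cite[Theorem~2.4]{shirane-cn}}]\label{thm:cn}
Let $\mcC$ be as in Definition~\ref{def:cn}, and suppose that its irreducible components are smooth.
Then $c_\mcB(\mcC)$ is the maximal divisor $\lambda$ of $m$ with the following property:
$F$ has a continuous $\lambda$-th root $h$ on $\mcC$ which agrees, on each irreducible component $C$ of $\mcC$, with a form $g_C$ of degree $mn/\lambda$.
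\end{thm}

\begin{cor}[{cf.\ \cite[Corollary~2.5]{shirane-cn}}]\label{cor:cn}
Let $\mcC$ be as in Definition~\ref{def:cn}, and suppose that its only singularities are nodes.
Then $c_\mcB(\mcC)$ is the maximal divisor $\lambda$ of $m$ with the following property:
some effective divisor $D$ on $\PP^2$, containing no component of $\mcC$, satisfies the equality of Cartier divisors $\lambda D|_\mcC=\mcB|_\mcC$.
\end{cor}

\begin{rem}
\begin{enumerate}
\item In \cite{shirane-cn}, $\mcC$ is assumed to be smooth at the points of $\mcC\cap B$. This implies that $\mcC\setminus B$ is connected. Indeed, an irreducible curve remains connected when finitely many points are removed, and any two components of $\mcC$ meet at a singular point of $\mcC$, which then lies outside $B$. So the statements above contain those of \cite{shirane-cn}. The corollary also allows singular components.
\item The word ``effective'' is implicit in \cite[Corollary~2.5]{shirane-cn}, whose proof treats $D$ as the divisor of a form. It cannot be omitted (Remark~\ref{rem:effective}).
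\item We shall see that each of the two properties holds exactly when $\lambda$ divides $c_\mcB(\mcC)$. Thus ``maximal'' may refer either to size or to divisibility.
\end{enumerate}
\end{rem}

\section{Proofs}

In this section, we prove the two observations of the introduction and deduce Theorem~\ref{thm:cn} and Corollary~\ref{cor:cn}.
The first needs no assumption on the singularities of $\mcC$.

\begin{lem}\label{lem:root}
Let $\mcC$ be as in Definition~\ref{def:cn}, and put $c:=c_\mcB(\mcC)$.
Then $c$ divides $m$.
For a divisor $\lambda$ of $m$, the form $F$ has a continuous $\lambda$-th root on $\mcC$ if and only if $\lambda$ divides $c$.
\end{lem}

\begin{proof}
Put $U:=\mcC\setminus B$ and $W:=\phi_\mcB^{-1}(U)\subset\mcT_n$.
The group $G$ of $m$-th roots of unity acts on the covering $W\to U$ by multiplication, simply transitively on each fibre.
Since $U$ is connected and locally connected, each of the $c$ components of $W$ is a covering of all of $U$.
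Hence $G$ permutes the components transitively, and the stabilizer of a fixed component $W_0$ has order $m/c$.

If $\omega\in G$ and both $t$ and $\omega t$ lie in $W_0$, then $\omega$ stabilizes $W_0$, so $\omega^{m/c}=1$.
Therefore
\[ h_0(P):=t^{m/c}\qquad(P\in U,\ \ t\in W_0,\ \ p_n(t)=P) \]
does not depend on the choice of $t$.
The section $h_0$ satisfies $h_0^c=F$, and it is continuous because $W_0\to U$ has continuous local sections.
As $|h_0|=|F|^{1/c}$ in a local trivialization, $h_0$ extends continuously by zero to $\mcC\cap B$.
If $\lambda$ divides $c$, then $h_0^{c/\lambda}$ is a continuous $\lambda$-th root of $F$.

Conversely, let $h$ be a continuous $\lambda$-th root of $F$.
Then $\epsilon(t):=t^{m/\lambda}/h(p_n(t))$ is a continuous function from $W$ to the set of $\lambda$-th roots of unity, so its level sets are unions of components.
Since $\epsilon(\omega t)=\omega^{m/\lambda}\epsilon(t)$, the group $G$ permutes these $\lambda$ level sets transitively.
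They thus contain equally many components, and $\lambda$ divides $c$.
\end{proof}

For the second observation we use two standard facts.
Every holomorphic section of an algebraic line bundle on a projective curve is algebraic \cite{serre}, and $\HH^1(\PP^2,\mcO(k))=0$ for every integer $k$ \cite[Theorem~III.5.1]{hartshorne}.

\begin{lem}\label{lem:form}
Let $C$ be a smooth or nodal plane curve with $C\cap B$ finite.
Then every continuous $\lambda$-th root $h$ of $F$ on $C$ is the restriction of a form of degree $d:=mn/\lambda$.
\end{lem}

\begin{proof}
In a local trivialization, $h$ and $F$ are functions, and each local branch of $C$ is a disc.
On such a disc, $h$ is holomorphic where $F\ne0$, being a continuous root of a holomorphic function.
By Riemann's theorem it is also holomorphic at the isolated zeros of $F$.
At a node, given by $uv=0$ in local coordinates, $h$ is then the restriction of the holomorphic function $h(u,0)+h(0,v)-h(0,0)$.
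Thus $h$ is a holomorphic, hence algebraic, section of $\mcO_C(d)$.
It comes from a form by the exact sequence
\[ \HH^0(\PP^2,\mcO(d))\longrightarrow\HH^0(C,\mcO_C(d))\longrightarrow\HH^1(\PP^2,\mcO(d-\deg C))=0. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cn}]
By Lemma~\ref{lem:form}, applied to each component $C$, the forms $g_C$ exist for every continuous root $h$.
The theorem is therefore Lemma~\ref{lem:root}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cn}]
If $\lambda$ divides $c_\mcB(\mcC)$, the two lemmas applied to $\mcC$ give a form $H$ with $H^\lambda=F$ on $\mcC$, and we take for $D$ its divisor.
Conversely, given $D$, let $H$ be a form defining it.
Comparing degrees on $\mcC$ gives $\lambda\deg H=mn$.
So $H^\lambda/F$ defines a nowhere vanishing regular function on the connected reduced projective curve $\mcC$, that is, a non-zero constant.
A scalar multiple of $H$ is then a $\lambda$-th root of $F$ on $\mcC$, and $\lambda$ divides $c_\mcB(\mcC)$ by Lemma~\ref{lem:root}.
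\end{proof}

\section{Zariski $k$-plets of Artal arrangements}

In \cite{artal}, Artal found a Zariski pair whose members consist of a smooth cubic and three inflectional tangents.
Shirane extended it to higher degrees in \cite{shirane-cn}, using his corollary and Carnot's theorem.
In this section, we derive his result directly from Lemma~\ref{lem:root}.
The calculation around the triangle is, in other coordinates, the one that Artal, Cogolludo and Mart\'in-Morales carry out by lifting paths \cite[\S2.1]{acm}.
For the complete classification of these arrangements, which is finer than the one by connected numbers, see \cite{shirane-graph} and \cite{acm}.

\begin{defin}
An \textit{Artal arrangement of degree $b\geq3$} is the union of a smooth curve of degree $b$ and three non-concurrent lines, each of which meets that curve in a single point.
\end{defin}

We use the curves of \cite[Proposition~4.4]{shirane-cn}.
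Let $b=\mu\nu\geq3$ with $\mu,\nu$ positive integers, and let $\zeta$ be a primitive $2\mu$-th root of unity.
For a form $g$ of degree $b-3$, put
\begin{gather*}
f_1:=\zeta x-y,\qquad f_2:=\zeta y-z,\qquad f_3:=\zeta^{-1}z-x,\\
F:=f_1f_2f_3\,g+(x^\mu+y^\mu+z^\mu)^\nu.
\end{gather*}
Let $B_{b,\mu}$ be the divisor of $F$, let $\ell_i$ be the line $f_i=0$, and put $L_\mu:=\ell_1+\ell_2+\ell_3$.
Since $\zeta^\mu=-1$, we have
\begin{equation}\label{eq:sides}
F|_{\ell_1}=z^b,\qquad F|_{\ell_2}=x^b,\qquad F|_{\ell_3}=y^b.
\end{equation}
The vertices
\begin{equation}\label{eq:vertices}
\ell_1\cap\ell_2=(1{:}\zeta{:}\zeta^2),\qquad \ell_2\cap\ell_3=(1{:}1{:}\zeta),\qquad \ell_3\cap\ell_1=(1{:}\zeta{:}\zeta)
\end{equation}
are distinct because $\zeta\ne1$, and they lie outside $B_{b,\mu}$ by \eqref{eq:sides}.
So $B_{b,\mu}+L_\mu$ is an Artal arrangement whenever $B_{b,\mu}$ is smooth.

This is the case for general $g$.
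Indeed, the linear system spanned by the forms $F$ has only the three base points $\ell_i\cap B_{b,\mu}$, and its general member is smooth elsewhere by Bertini's theorem.
Smoothness at the base points is an open condition, and it holds for the member $f_1f_2f_3\,g$ if $g$ vanishes at none of them.

\begin{prop}\label{prop:artal}
Suppose that $B_{b,\mu}$ is smooth.
Then $L_\mu$ has connected number $\nu$ for the cyclic cover of degree $b$ branched at $B_{b,\mu}$.
\end{prop}

\begin{proof}
Let $b=\lambda d$.
A line minus a point is connected.
Hence, by \eqref{eq:sides}, the continuous $\lambda$-th roots of $F$ on $\ell_1,\ell_2,\ell_3$ are $\epsilon_1z^d$, $\epsilon_2x^d$, $\epsilon_3y^d$, where the $\epsilon_i$ are constants with $\epsilon_i^\lambda=1$.
They agree at the vertices \eqref{eq:vertices} if and only if
\[ \epsilon_1\zeta^{2d}=\epsilon_2,\qquad \epsilon_2=\epsilon_3,\qquad \epsilon_3=\epsilon_1. \]
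These equations have a solution exactly when $\mu$ divides $d$, that is, when $\lambda$ divides $\nu$.
Lemma~\ref{lem:root} now gives the assertion.
\end{proof}

\begin{thm}[{\cite[Theorem~4.5]{shirane-cn}}]\label{thm:artal}
Let $b\geq3$.
For pairwise different divisors $\mu_1,\dots,\mu_k$ of $b$, choose smooth curves $B_{b,\mu_i}$ as above.
Then the curves $B_{b,\mu_i}+L_{\mu_i}$ $(i=1,\dots,k)$ form a Zariski $k$-plet.
\end{thm}

\begin{proof}
Each of these curves has three nodes, one on each pair of lines, and three points of type $A_{2b-1}$, one where each line touches the component of degree $b$.
There are no other singular points, so the combinatorics is the same for all $i$.

Let $\psi$ be a homeomorphism of $\PP^2$ carrying one of the curves, $B+L$, onto another, $B'+L'$.
The singular points are exactly those at which the curves are not topological surfaces.
So $\psi$ matches the connected components of the smooth loci, and hence their closures, the irreducible components.
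Only $B$ and $B'$ have positive genus, so $\psi(B)=B'$ and $\psi(L)=L'$.

The cyclic covering of degree $b$ of $\PP^2\setminus B$ is connected, because a meridian of $B$ permutes its sheets cyclically.
As $B$ is irreducible of degree $b$, we have $\HH_1(\PP^2\setminus B,\ZZ)\cong\ZZ/b\ZZ$ (see \cite{act}).
This covering therefore corresponds to the commutator subgroup of $\pi_1(\PP^2\setminus B)$, and the same holds for $B'$.
Hence $\psi$ lifts to a homeomorphism of the two coverings, which carries the preimage of $L\setminus B$ onto that of $L'\setminus B'$.
The two connected numbers are thus equal.
By Proposition~\ref{prop:artal}, $B+L$ and $B'+L'$ belong to the same divisor $\mu_i$.
\end{proof}

\begin{rem}\label{rem:effective}
These curves show why $D$ must be effective in Corollary~\ref{cor:cn}.
The rational section
\[ R:=\frac{z\,f_2f_3+x\,f_3f_1+y\,f_1f_2}{f_2f_3+f_3f_1+f_1f_2} \]
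of $\mcO(1)$ restricts to $z,x,y$ on $\ell_1,\ell_2,\ell_3$.
By \eqref{eq:sides}, $R^b=F$ as rational sections on $L_\mu$.
So $D:=\operatorname{div}(R)$ satisfies $bD|_{L_\mu}=B_{b,\mu}|_{L_\mu}$ for every $\mu$, although the connected number is $b/\mu$.
\end{rem}

\end{document}
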